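\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{counterexamples}[theorem]{Counterexamples}
\newenvironment{topic}[1]{\par\medskip\refstepcounter{theorem}\noindent
  \thetheorem.\ \textbf{#1.}\ }{\par\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
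\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Tame Differential Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that model theoretic tameness alone forces a differential field to solve
equations. Let $K$ be a field of characteristic zero with finitely many
independent commuting derivations, whose theory is NTP$_2$ or $n$-dependent; this
covers all stable, simple and NIP theories. Then every consistent system of
inhomogeneous linear partial differential equations over $K$ has a solution in
$K$. Every definable subring containing the constants is a henselian local ring,
and a definable valuation of residue characteristic zero is henselian if and only
if it is henselian on the constants. If the constants are dense for a definable
valuation or ordering, then $K$ is Picard-Vessiot closed and has the same
absolute Galois group as its constant field. These are converses to the
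principle that differentially large fields are tame.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
A field $K$ is \textit{large} if it is existentially closed in $K((t))$. Le\'on
S\'anchez and Tressl \cite{LST} introduced the corresponding notion for fields of
characteristic zero with $m$ commuting derivations. By one of their
characterisations, $K$ is \textit{differentially large} if it is existentially
closed, as a differential field, in $K((t_1,\dots,t_m))$. They propose these
fields as a class of tame differential fields. In support of this they show that
a differentially large field solves every consistent linear system, that it is
Picard-Vessiot closed, and that it inherits the elimination theory of its
underlying field.

In that theory the solvability of equations is the hypothesis and good model
theory is the conclusion. This paper is about the opposite direction: which
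equations \textit{must} be solvable in a differential field with good model
theory? We use a weak notion of good model theory, and call a structure
\textit{tame} if its theory is NTP$_2$, or is $n$-dependent for some $n$ (see
\ref{tame}). Every stable, simple or NIP structure is tame. Examples are
differentially closed fields, closed ordered differential fields, and the ordered
differential field of transseries \cite[Section 16.6]{ADH}. Our main result
follows. In it, $K$ may carry any additional structure, and the derivations need
not be compatible in any way with the subrings, valuations or orderings that
occur.

\begin{maintheorem}
Let $K$ be a tame differential field of characteristic zero whose commuting
derivations $\delta_1,\dots,\delta_m$ are linearly independent over $K$, and let
$C$ be its field of constants.
\begin{enumerate}[\rm(1)]
\item A system of inhomogeneous linear differential equations over $K$ that has a
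solution in some differential field extension has a solution in $K$.
\item Every definable subring of $K$ containing $C$ is a henselian local ring. A
definable valuation of residue characteristic zero is henselian if and only if
its restriction to $C$ is henselian.
\item Suppose $C$ is dense in $K$ for some definable nontrivial valuation or
definable ordering. Then {\rm(1)} remains true when finitely many differential
polynomial inequations are added to the system. In particular $K$ is
Picard-Vessiot closed, and $\Gal(K^\alg/K)\cong\Gal(C^\alg/C)$.
\end{enumerate}
\end{maintheorem}

\noindent
The three parts are proved in \ref{linear}, \ref{hensel} and \ref{PV}.

All of them rest on integration by parts, which we illustrate for one derivation
$\delta$ and an element $\eps$ with $\delta\eps=1$. Think of the class of $f$ in
$K/\delta K$ as a definite integral of $f$, so that the classes of
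$f,\eps f,\eps^2f,\dots$ are the \textit{moments} of $f$. Integrating by parts,
one finds an $f$ whose first $N$ moments are prescribed arbitrarily. Unless
$K/\delta K=0$, the formula ``$af-z\in\delta K$'' therefore has the tree property
of the second kind. Other failures of solvability give other definable integrals.
If a valuation has two extensions to a finite field extension, one can integrate
from the first to the second. If a homogeneous equation lacks a solution, then a
solution of the inhomogeneous equation has a well defined initial value. In each
case the moments can be prescribed freely, which contradicts tameness.

The same method gives the following for a tame differential field $K$ with
linearly independent derivations.
\begin{enumerate}[(a)]
\item $K$ is an injective module over its ring of linear differential operators.
In particular $K$ has coordinate functions and satisfies the Poincar\'e lemma.
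See \ref{injective} and \ref{linear}.
\item If $K$ has a nontrivial definable valuation that is trivial on $C$, then
$K$ is a large field. See \ref{large}.
\item If $K$ has a definable ordering and $C$ is real closed, then $K$ is almost
real closed. See \ref{ordered}.
\item For every definable valuation of residue characteristic zero, regular
linear initial value problems can be solved at infinitesimal arguments. For
instance every infinitesimal has an exponential. See \ref{cauchy} and \ref{exp}.
\item Under the hypothesis of (3), every formal solution of a linear system is
approximated, to any finite order, by solutions in $K$. See \ref{density}.
\end{enumerate}
We do not obtain differential largeness itself, and this implication is false.
Statement (1) fails for nonlinear equations even in superstable fields, and (3)
fails without the density hypothesis; see \ref{limits}.

The closest earlier result in differential algebra is due to Pillay and
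Sokolovi\'c \cite{PS}. They use ranks to show that a superstable ordinary
differential field with nonzero derivation has no proper strongly normal
extension. Such ranks are not available in our setting. Our model is instead the
theory of pure fields of characteristic $p>0$, with the derivation in the role of
the Frobenius map. Kaplan, Scanlon and Wagner \cite{KSW} proved that infinite NIP
fields are Artin-Schreier closed, and the idea of testing tameness on the scalar
multiples of the image of an additive operator comes from that paper. It was
carried over to NTP$_2$ fields in \cite{CKS}, to $n$-dependent fields in
\cite{He}, and to difference operators and division rings in \cite{Mi}. Johnson
deduced that NIP valued fields and NIP domains of characteristic $p$ are
henselian \cite{J1,J2}; see \cite{CH} for $n$-dependent valued fields. We follow
him in passing to a finite extension with two valuations, but the obstruction
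that we find there is a different one. The henselianity conjecture (see
\cite{HHJ}) asks whether every NIP valued field is henselian. In residue
characteristic zero, part (2) reduces this question for a NIP valued differential
field to its constants. It gives a positive answer whenever the valuation is
trivial on the constants, as it is for Hardy fields and $H$-fields.

\section{Preliminaries}

\noindent
All fields have characteristic zero. This section fixes the model theoretic
terminology and collects what we need about differential operators, constants and
henselian rings. ``Definable'' always allows parameters, and includes
interpretable.

\begin{definition}\label{tame}
Let $\CM$ be a structure.
\begin{enumerate}[(i)]
\item A formula $\varphi(x;y)$ has \textbf{TP$_2$} if for every $N$ there are
tuples $b_{n,j}$ ($0\le n,j<N$) with the following two properties. For each $n$,
the sets defined by the formulas $\varphi(x;b_{n,j})$, $j<N$, are pairwise
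disjoint. For each map $\eta:\{0,\dots,N-1\}\to\{0,\dots,N-1\}$, the formulas
$\varphi(x;b_{n,\eta(n)})$, $n<N$, have a common solution.
\item A formula $\varphi(x;y_1,\dots,y_r)$ has \textbf{IP$_r$} if for every $L$
there are tuples $a_{i,t}$ ($1\le i\le r$, $0\le t<L$) such that every subset of
$\{0,\dots,L-1\}^r$ is of the form
$\{(t_1,\dots,t_r)\mid\CM\models\varphi(f;a_{1,t_1},\dots,a_{r,t_r})\}$ for some
$f$.
\end{enumerate}
The theory of $\CM$ is \textbf{NTP$_2$} if no formula has TP$_2$, and it is
\textbf{$r$-dependent} if no formula has IP$_r$; see \cite{CKS,CPT}. We call
$\CM$ \textbf{tame} if its theory is NTP$_2$ or is $r$-dependent for some
$r\ge1$.
\end{definition}

\noindent
Tameness is preserved under naming parameters and under interpretations. A
\textbf{tame differential field} is a field $K$ with commuting derivations
$\Delta=(\delta_1,\dots,\delta_m)$, all definable in a tame structure. From now
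on definability refers to this ambient structure. We write
$C=\bigcap_i\ker\delta_i$ for the constants. We say that $\Delta$ is
\textbf{independent} if the maps $\delta_1,\dots,\delta_m$ are linearly
independent over $K$; for $m=1$ this means $\delta_1\ne0$. Independence is
assumed only where it is stated.

\begin{topic}{Connections and differential operators}\label{operators}
Let $B$ be a commutative $\Q$-algebra with a derivation $\partial$ and let $S$ be
a $B$-module. A \textbf{connection} on $S$ over $(B,\partial)$ is an additive map
$\nabla:S\to S$ with $\nabla(as)=\partial(a)s+a\nabla s$ for $a\in B$, $s\in S$.

We write $D=K[\delta_1,\dots,\delta_m]$ for the ring of linear differential
operators. It is the left $K$-vector space with basis $\delta^\alpha$,
$\alpha\in\N^m$, with multiplication determined by
$\delta_ia=a\delta_i+\delta_i(a)$, and it is left noetherian. Modules are left
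modules. Every differential field extension of $K$ is a $D$-module. We may
replace $\Delta$ by its image under a matrix in $\GL_m(C)$. The new derivations
commute, and $C$, $D$ and independence are unaffected.

For $m\ge1$ we put
\[
D'=K[\delta_2,\dots,\delta_m],\qquad
k=\{a\in K\mid\delta_2a=\dots=\delta_ma=0\}.
\]
The field $k$ is definable and closed under $\delta_1$. Note that
$[\delta_1,P]\in D'$ for all $P\in D'$. Consequently, if $\psi:M\to E$ is a
$D'$-linear map between $D$-modules, then
\[
\nabla\psi:=\delta_1\circ\psi-\psi\circ\delta_1
\]
is again $D'$-linear. It vanishes exactly when $\psi$ is $D$-linear.
\end{topic}

\begin{lemma}\label{normalisation}
Let $m\ge1$, let $I$ be a nonzero left ideal of $D$ and let $M=D/I$. After a
change of $\Delta$ by a matrix in $\GL_m(\Q)$ the following hold.
\begin{enumerate}[\rm(i)]
\item $M$ is a finitely generated $D'$-module.
\item $S=\Hom_{D'}(M,K)$ is a definable $k$-vector space, and $\nabla$ is a
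definable connection on $S$ over $(k,\delta_1)$ with kernel $\Hom_D(M,K)$. For
each $v\in M$, the map $S\to K$, $\psi\mapsto\psi(v)$, is definable and
$k$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $0\neq L\in I$, of order $d$. Its principal symbol is a nonzero form of
degree $d$, so it does not vanish on all of $\Q^m$. After a rational change of
$\Delta$ and multiplication by an element of $K^\times$ we therefore have
$L=\delta_1^d+\sum_{i<d}L_i\delta_1^i$ with $L_i\in D'$. The $D'$-submodule of
$M$ generated by the classes of $1,\delta_1,\dots,\delta_1^{d-1}$ is then closed
under $\delta_1$, so it equals $M$. This proves (i).

As $D'$ is noetherian, $M$ is finitely presented over $D'$. Evaluation at the
generators thus identifies $S$ with the set of solutions in $K^d$ of finitely
many linear differential equations. Every $v\in M$ is a $D'$-linear combination
of the generators, so evaluation at $v$ is definable, and hence so is $\nabla$.
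The elements of $k$ commute with $D'$, so $k$ acts on $S$ by pointwise
multiplication. The Leibniz rule is immediate.
\end{proof}

\begin{topic}{Finite extensions}\label{finite}
Let $K'$ be a finite extension of the tame differential field $K$. The
derivations extend uniquely to $K'$. In terms of a $K$-basis, the multiplication,
the derivations and the $K$-automorphisms of $K'$ are definable. So $K'$ is again
a tame differential field. If $c\in K'$ is a constant, then differentiating its
minimal equation over $K$ shows that the coefficients of this equation lie in
$C$. Conversely an element algebraic over $C$ is a constant, so $C$ is
algebraically closed in $K$.
\end{topic}

\begin{topic}{A criterion for henselianity}\label{criterion}
Let $R$ be a subring of $K$. If $R[\alpha]$ is local for every $\alpha\in K^\alg$
that is integral over $R$, then $R$ is a henselian local ring. This is well
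known, and we recall the argument. Taking $\alpha=0$ shows that $R$ is local. Let
$P\in R[T]$ be monic and $A=R[T]/(P)$. Since $A$ is free over the domain $R$, its
minimal primes lie over $0$. They are therefore finite in number, and the
corresponding quotients are rings $R[\alpha]$ with $P(\alpha)=0$. So each
irreducible component of $\operatorname{Spec}A$ has exactly one closed point, and
two components that meet have the same closed point. Hence $A$ is a finite
product of local rings. This property, for all monic $P$, characterises henselian
local rings \cite[Chapitre I]{Ra}.
\end{topic}

\section{The Moment Argument}

\noindent
Tameness enters the paper only through the next lemma.

\begin{lemma}\label{moment}
Let $F$ be a field definable in a tame structure, let $\varphi(f,a,z)$ be a
formula in which $a$ ranges over $F$, and let $(z_j)_{j\in\N}$ be a sequence of
values for $z$. Suppose that for every $N\ge1$ there is $\eps\in F$ with the
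following property.
\begin{quote}
$(*)$\quad For every map $\eta:\{0,\dots,N-1\}\to\{0,\dots,N-1\}$ there is an $f$
such that $\varphi(f,\eps^n,z_{\eta(n)})$ holds for all $n<N$.
\end{quote}
Then there are $f$, $a$ and $i\ne j$ such that both $\varphi(f,a,z_i)$ and
$\varphi(f,a,z_j)$ hold.
\end{lemma}

\begin{proof}
Assume the conclusion fails. The tuples $b_{n,j}=(\eps^n,z_j)$ then show that
$\varphi$ has TP$_2$.

Now let $r\ge1$ and $L\ge2$, take $\eps$ for $N=L^r$, and put
$a_{i,t}=\eps^{tL^{i-1}}$. Identify $(t_1,\dots,t_r)\in\{0,\dots,L-1\}^r$ with
$n=\sum_it_iL^{i-1}<N$, so that $a_{1,t_1}\cdots a_{r,t_r}=\eps^n$. Given a set
$X$ of such $n$, let $\eta(n)=0$ for $n\in X$ and $\eta(n)=1$ otherwise, and take
$f$ as in $(*)$. By our assumption, $\varphi(f,\eps^n,z_0)$ holds exactly when
$n\in X$. So $\varphi(f,y_1\cdots y_r,z_0)$ has IP$_r$. As $r$ was arbitrary, the
structure is not tame, a contradiction.
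\end{proof}

\begin{topic}{Integration by parts}\label{parts}
Let $\nabla$ be a connection on $S$ over $(B,\partial)$, and let $\eps\in B$
satisfy $\partial\eps=1$. For $w\in S$ and $0\le n<N$ put
\[
u_{n,N}(w)=\sum_{i=0}^n(-1)^i\frac{n!}{(n-i)!}\,\eps^{n-i}\,\nabla^{N-1-i}w.
\]
When $\nabla$ is applied the sum telescopes, and we get
\begin{equation}\label{telescope}
\nabla u_{n,N}(w)=\eps^n\nabla^Nw.
\end{equation}
The only term of $u_{n,N}(w)$ without a factor $\eps$ is the last one, so
\begin{equation}\label{lastterm}
u_{n,N}(w)\equiv(-1)^nn!\,\nabla^{N-1-n}w\pmod{\eps S}.
\end{equation}
Finally, iterating $\eps^n\nabla s\equiv-n\eps^{n-1}s\pmod{\nabla S}$ gives, for
all $N\ge0$,
\begin{equation}\label{top}
\eps^N\nabla^Nw\equiv(-1)^NN!\,w\pmod{\nabla S}.
\end{equation}
\end{topic}

\noindent
In the first application it is important that the vector space may have infinite
dimension.

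\begin{theorem}\label{surjective}
In a tame structure, let $F$ be a definable field with a nonzero definable
derivation $\partial$, and let $S$ be a definable $F$-vector space. Then every
definable connection $\nabla$ on $S$ over $(F,\partial)$ is surjective.
\end{theorem}

\begin{proof}
Choose $\eps\in F$ with $\partial\eps\ne0$. Dividing $\partial$ and $\nabla$ by
$\partial\eps$ does not affect surjectivity, so we may assume $\partial\eps=1$.
Consider the $\Q$-linear map
\[
S\longrightarrow(S/\nabla S)^N,\qquad f\longmapsto(\eps^nf+\nabla S)_{0\le n<N}.
\]
Let $l<N$ and $w\in S$. By \eqref{telescope} and \eqref{top}, the image of
$\nabla^lw$ has entry $0$ at each $n<l$, and entry $(-1)^ll!\,w+\nabla S$ at
$n=l$. So the map is surjective.

Let $s\in S$. We have just verified $(*)$ for the formula
``$af-z\in\nabla S$'' and the sequence $z_j=js$. By \ref{moment} there are
$i\ne j$ with $(i-j)s\in\nabla S$. Hence $s\in\nabla S$.
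\end{proof}

\section{Linear differential equations}

\noindent
We now apply \ref{surjective} to spaces of solutions, treating one derivation at
a time.

\begin{theorem}\label{injective}
Let $(K,\Delta)$ be a tame differential field with $\Delta$ independent.
\begin{enumerate}[\rm(i)]
\item There are $x_1,\dots,x_m\in K$ with $\delta_ix_i=1$ and $\delta_ix_j=0$ for
$i\ne j$.
\item $K$ is an injective $D$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Both statements are
invariant under changing $\Delta$ by a matrix in $\GL_m(C)$. After any such
change the induction hypothesis applies to $(K,\delta_2,\dots,\delta_m)$.

\smallskip\noindent
(i) For $m=1$ apply \ref{surjective} to $S=F=K$. Let $m\ge2$, and consider the
$C$-vector space
\[
W=C^m\cap\{(\delta_1u,\dots,\delta_mu)\mid u\in K\}.
\]
We need $W=C^m$. If this fails, we can change $\Delta$ so that the last
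coordinate vanishes on $W$. By induction there is $u\in K$ with $\delta_mu=1$ and
$\delta_ju=0$ for $2\le j<m$. Since the derivations commute, $\delta_1u\in k$. If
$\delta_1$ vanishes on $k$, then $k=C$ and so $(\delta_1u,0,\dots,0,1)\in W$.
Otherwise \ref{surjective}, with $S=F=k$, gives $u'\in k$ with
$\delta_1u'=\delta_1u$, and $u-u'$ shows that $(0,\dots,0,1)\in W$. In both cases
we have a contradiction.

\smallskip\noindent
(ii) By Baer's criterion it is enough to split every exact sequence of
$D$-modules
\[
0\longrightarrow K\longrightarrow E\longrightarrow M\longrightarrow0
\]
in which $M=D/I$ for a left ideal $I$. This is clear if $I=0$. Otherwise change
$\Delta$ as in \ref{normalisation} and let $S=\Hom_{D'}(M,K)$. By (i), $\delta_1$
is nonzero on $k$. So $\nabla:S\to S$ is surjective by \ref{surjective}.

By induction $K$ is an injective $D'$-module, so $E\to M$ has a $D'$-linear
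section $s$. The $D'$-linear map $\nabla s:M\to E$ becomes zero when composed
with $E\to M$, and hence it is an element of $S$. Choose $\psi\in S$ with
$\nabla\psi=\nabla s$. Then $s-\psi$ is a section killed by $\nabla$, that is, a
$D$-linear section.
\end{proof}

\begin{corollary}\label{linear}
Let $(K,\Delta)$ be a tame differential field with $\Delta$ independent, and let
$L_{ij}\in D$ and $f_i\in K$ for $1\le i\le r$, $1\le j\le n$. For the system
\[
\sum_jL_{ij}u_j=f_i\qquad(i=1,\dots,r)
\]
the following are equivalent.
\begin{enumerate}[\rm(i)]
\item It has a solution in $K$.
\item It has a solution in a differential field extension of $K$.
\item Whenever $P_1,\dots,P_r\in D$ satisfy $\sum_iP_iL_{ij}=0$ for all $j$, we
have $\sum_iP_if_i=0$.
\end{enumerate}
In particular every nonzero $L\in D$ maps $K$ onto $K$, and if
$\delta_if_j=\delta_jf_i$ for all $i,j\le m$, then there is $u\in K$ with
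$\delta_iu=f_i$ for all $i$.
\end{corollary}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Condition
(iii) says that sending the $i$-th row of $(L_{ij})$ to $f_i$ defines a
$D$-linear map from a submodule of $D^n$ to $K$. By \ref{injective} this map
extends to $D^n$, and the images of the standard basis form a solution. For the
last sentence, note that $D$ is a domain, and that the relations among
$\delta_1,\dots,\delta_m$ are generated by the relations
$\delta_i\delta_j-\delta_j\delta_i=0$.
\end{proof}

\begin{corollary}\label{trdeg}
A tame differential field $K$ with $K\ne C$ has infinite transcendence degree
over $C$.
\end{corollary}

\begin{proof}
Take $\delta=\delta_i\ne0$. By \ref{surjective} there are $x$ and $y_n$ in $K$
with $\delta x=1$ and $\delta y_n=1/(x-n)$ for $n\in\N$. No nontrivial linear
combination of the $1/(x-n)$ over $\ker\delta$ is the derivative of a rational
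function of $x$ over $\ker\delta$. By the Kolchin-Ostrowski theorem
\cite[Chapter VI]{Ko}, the $y_n$ are algebraically independent over
$\ker\delta\supseteq C$.
\end{proof}

\section{Hensel's lemma and largeness}

\noindent
In this section the derivations are used to solve \textit{algebraic} equations.
The idea is to integrate from the zero set of an element $e$ to the zero set of
$1-e$. The value of this integral is well defined unless some constant tells the
two sets apart.

\begin{topic}{Moments on the unit interval}\label{unitinterval}
The matrix $\bigl(\int_0^1T^{n+l}\,dT\bigr)_{n,l<N}$ is a Gram matrix with
rational entries, so it is invertible over $\Q$. Hence, given
$q_0,\dots,q_{N-1}\in\Q$, there is $Q\in\Q[T]$ with $\int_0^1T^nQ\,dT=q_n$ for
all $n<N$. In other words there are $U_0,\dots,U_{N-1}\in\Q[T]$ with
\[
U_n'=T^nQ,\qquad U_n(0)=0,\qquad U_n(1)=q_n.
\]
For any element $e$ of a differential field we then have
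$\delta_i(U_n(e))=e^n\cdot Q(e)\,\delta_ie$.
\end{topic}

\begin{proposition}\label{separation}
Let $K$ be a tame differential field and let $R$ be a definable subring
containing $\Q$. For every $e\in R$ there is $c\in C$ with
\[
c\in eR\qquad\text{and}\qquad1-c\in(1-e)R.
\]
\end{proposition}

\begin{proof}
For $f=(f_1,\dots,f_m)$ let $\varphi(f,a,z)$ be the formula
\[
\exists u\,\Bigl(u\in eR\ \wedge\ u-z\in(1-e)R\ \wedge\
\bigwedge_i\delta_iu=af_i\Bigr),
\]
and let $z_j=j$. Then $(*)$ holds with $\eps=e$. Indeed, apply \ref{unitinterval}
with $q_n=\eta(n)$, take $f_i=Q(e)\delta_ie$, and use the witnesses $U_n(e)$.

By \ref{moment} there are witnesses $u,u'$ for the same $f,a$ and for two
different integers $z$. Their difference $c_0=u-u'$ is a constant with
$c_0\in eR$ and $c_0-l\in(1-e)R$ for some integer $l\ne0$. Take $c=c_0/l$.
\end{proof}

\begin{theorem}\label{hensel}
Let $K$ be a tame differential field.
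\begin{enumerate}[\rm(i)]
\item Every definable subring of $K$ that contains $C$ is a henselian local ring.
\item A definable valuation ring $\CO\supseteq\Q$ of $K$ is henselian if and only
if the valuation ring $\CO\cap C$ of $C$ is henselian.
\item If $\CO_1,\CO_2\supseteq\Q$ are incomparable definable valuation rings of
$K$, then $\CO_1\cap C$ and $\CO_2\cap C$ are incomparable.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $C$ is algebraically closed in $K$, henselianity passes from $\CO$ to
$\CO\cap C$. We prove (i) and the other implication of (ii) together. Let $R$ be
either a definable subring containing $C$, or a definable valuation ring
containing $\Q$ for which $R\cap C$ is henselian.

Let $\alpha\in K^\alg$ be integral over $R$. By \ref{criterion} it suffices to
show that $R'=R[\alpha]$ is local. As a finitely generated $R$-module, $R'$ is a
definable subring of the tame differential field $K(\alpha)$. Let $e\in R'$. By
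\ref{separation} there is a constant $c$ of $K(\alpha)$ with $c\in eR'$ and
$1-c\in(1-e)R'$.

We claim that the subring $(R\cap C)[c]$ of $R'$ is local. By \ref{finite}, the
minimal polynomial of $c$ over $K$ has coefficients in $C$. If $C\subseteq R$,
the subring is therefore a field. If $R$ is a valuation ring, the coefficients
also lie in $R$, because $c$ is integral over the integrally closed ring $R$. The
subring is then a domain that is finite over the henselian local ring $R\cap C$,
so it is local.

By the claim, $c$ or $1-c$ is a unit of $R'$. Hence $e$ or $1-e$ is a unit of
$R'$. As $e$ was arbitrary, $R'$ is local.

\smallskip\noindent
(iii) Let $\mathfrak m_i$ be the maximal ideal of $\CO_i$ and let
$R=\CO_1\cap\CO_2$. By weak approximation for incomparable valuation rings
\cite[Section 3.2]{EP}, there is $e\in R$ with $e\in\mathfrak m_1$ and
$1-e\in\mathfrak m_2$. By \ref{separation} there is a constant $c\in R$ with the
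same two properties. Then $c^{-1}\in\CO_2\setminus\CO_1$ and
$(1-c)^{-1}\in\CO_1\setminus\CO_2$.
\end{proof}

\noindent
Pop \cite{Pop} proved that the fraction field of a henselian local domain which
is not a field is large. Combined with \ref{hensel}(i) this gives

\begin{corollary}\label{large}
Let $K$ be a tame differential field that is the fraction field of a proper
definable subring containing $C$. Then $K$ is large. This applies in particular
if $K$ has a nontrivial definable valuation that is trivial on $C$.\qed
\end{corollary}

\noindent
There is also an archimedean version. An ordered field is \textbf{almost real
closed} if the convex hull of $\Q$ is a henselian valuation ring with real closed
residue field. See \cite{KKL} for the role of these fields in the study of NIP
ordered fields.

\begin{theorem}\label{ordered}
Let $K$ be a tame differential field with a definable ordering. If $C$ is almost
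real closed for the induced ordering, then so is $K$.
\end{theorem}

\begin{proof}
Write $K^\alg=K^{\mathrm{rc}}(\sqrt{-1})$, where $K^{\mathrm{rc}}$ is the real
closure, and let $|\cdot|:K^\alg\to K^{\mathrm{rc}}$ be the modulus. Let
$\lambda:K^\alg\to\C\cup\{\infty\}$ be the standard part map. It is a place whose
valuation ring extends the convex hull $\CO$ of $\Q$ in $K$. Let $\bar\lambda$ be
its complex conjugate.

It is enough to show that $\lambda\circ\sigma\in\{\lambda,\bar\lambda\}$ for all
$\sigma\in\Gal(K^\alg/K)$. Indeed, the extensions of $\CO$ to $K^\alg$ are
conjugate, so there is then only one and $\CO$ is henselian. Moreover
$\Gal(K^\alg/K)$ then maps onto the absolute Galois group of the residue field,
which therefore has order at most $2$. Being a subfield of $\R$, the residue
field is real closed.

Suppose $\lambda\circ\sigma\notin\{\lambda,\bar\lambda\}$. Then there is
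$\beta\in K^\alg$ such that $\lambda(\beta)$ and $\lambda(\sigma\beta)$ are finite
and $\lambda(\sigma\beta)\notin\{\lambda(\beta),\bar\lambda(\beta)\}$. If the
valuation rings of $\lambda$ and $\lambda\circ\sigma$ differ, they are
incomparable and this follows from weak approximation. If they agree, it follows
because this ring is not the union of the two proper additive subgroups on which
$\lambda\circ\sigma$ equals $\lambda$ or $\bar\lambda$. By the Chinese remainder
theorem in $\R[T]$, some real polynomial takes the value $0$ at $\lambda(\beta)$
and $1$ at $\lambda(\sigma\beta)$. Approximating it by rational polynomials, we
find elements $e\in\Q[\beta]$ with $(\lambda(e),\lambda(\sigma e))$ arbitrarily
close to $(0,1)$.

Let $K'$ be a finite Galois extension of $K$ containing $\beta$ and $\sqrt{-1}$.
By quantifier elimination for real closed fields, the ordering of
$K'\cap K^{\mathrm{rc}}$ is definable from that of $K$. So the following is a
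formula $\varphi(f,a,z)$ on $K'$:
\[
\exists u\,\Bigl(|u|<1\ \wedge\ |\sigma u-z|<1\ \wedge\
\bigwedge_i\delta_iu=af_i\Bigr).
\]
Let $z_j=5j$. Given $N$, apply \ref{unitinterval} with $q_n=5\eta(n)$, for each
of the finitely many maps $\eta$. If $(\lambda(e),\lambda(\sigma e))$ is close
enough to $(0,1)$, then all the resulting polynomials satisfy $|U_n(e)|<1$ and
$|U_n(\sigma e)-q_n|<1$. Thus $(*)$ holds with $\eps=e$.

By \ref{moment}, the difference of two witnesses is a constant $c\in K'$ with
$|c|<2$ and $|\sigma c-5l|<2$ for some integer $l\ne0$. Hence
$|\lambda(c)|\le2<3\le|\lambda(\sigma c)|$. But $c\in C^\alg$ by \ref{finite}.
Since $C$ is almost real closed, the restrictions of $\lambda$ and
$\lambda\circ\sigma$ to $C^\alg$ are equal or complex conjugate. So
$|\lambda(c)|=|\lambda(\sigma c)|$, a contradiction.
\end{proof}

\section{Initial value problems}

\noindent
The results of Section 4 say nothing about homogeneous systems, which always have
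the zero solution. We now show that a definable subring or topology produces
nonzero solutions with prescribed initial values. The first theorem has no
hypothesis on the constants.

\begin{theorem}\label{cauchy}
Let $K$ be a tame differential field, let $R$ be a definable subring containing
$\Q$, and let $\eps\in R$. Let $B$ be a ring with $\Q[\eps]\subseteq B\subseteq
R$, not necessarily definable, and let $\partial$ be a derivation of $B$ such
that $\partial\eps=1$ and $\delta_ib=\delta_i(\eps)\,\partial b$ for all $b\in B$
and all $i$. Then for all $A\in\Mat_r(B)$ and $v\in B^r$ there is $y\in K^r$ with
\[
\delta_iy=\delta_i(\eps)\,Ay\quad(i=1,\dots,m)\qquad\text{and}\qquad
y-v\in\eps R^r.
\]
\end{theorem}

\begin{proof}
Let $\varphi(f,a,z)$, for $f=(f_1,\dots,f_m)\in(K^r)^m$, be the formula
\[
\exists u\in K^r\,\Bigl(u-z\in\eps R^r\ \wedge\
\bigwedge_i\delta_iu-\delta_i(\eps)Au=af_i\Bigr),
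\]
and let $z_j=jv$. We verify $(*)$, using the connection $\nabla=\partial-A$ on
$B^r$. For $s\in B^r$ we have $\nabla^i(\eps^ls)\in\eps B^r$ if $i<l$, and
$\nabla^l(\eps^ls)\equiv l!\,s$ modulo $\eps B^r$. So the map
$w\mapsto(\nabla^iw+\eps B^r)_{i<N}$ from $B^r$ to $(B^r/\eps B^r)^N$ is
surjective. Given $\eta$, choose $w\in B^r$ with
\[
(-1)^nn!\,\nabla^{N-1-n}w\equiv\eta(n)v\pmod{\eps B^r}\qquad(n<N).
\]
Put $f_i=\delta_i(\eps)\nabla^Nw$. By \eqref{telescope} and \eqref{lastterm},
$u_{n,N}(w)$ is a witness for $\varphi(f,\eps^n,z_{\eta(n)})$.

By \ref{moment}, the difference of two witnesses is a solution $y_0$ of the
homogeneous system with $y_0-lv\in\eps R^r$ for some integer $l\ne0$. Take
$y=y_0/l$.
\end{proof}

\begin{corollary}\label{exp}
Let $\CO\supseteq\Q$ be a definable valuation ring of a tame differential field,
and let $\eps$ be in its maximal ideal. If $A\in\Mat_r(\Q(T))$ has no pole at
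$0$, then the system $\delta_iY=\delta_i(\eps)A(\eps)Y$ has a solution
$Y\in1+\eps\Mat_r(\CO)$. In particular there is $y\in1+\eps\CO$ with
$\delta_iy=y\,\delta_i\eps$ for all $i$.
\end{corollary}

\begin{proof}
If $\eps\in C$ take $Y=1$. Otherwise $\eps$ is transcendental over $\Q$, and we
apply \ref{cauchy} with $B=\Q[\eps]_{(\eps)}$ and $\partial=d/d\eps$ to each
column of the identity matrix.
\end{proof}

\begin{topic}{Dense constants}\label{dense}
We say that $K$ has \textbf{dense constants} if $C$ is dense in $K$ for the
topology of some definable nontrivial valuation or definable ordering. We fix
such a topology, and write $|\cdot|$ for the valuation (in multiplicative
notation) or for the absolute value of the ordering. The residue characteristic
is now arbitrary.

If $M$ is the $D$-module presented by a homogeneous linear system, then
$\Hom_D(M,K)$ is the set of solutions in $K$. The larger set $\Hom_K(M,K)$
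consists of the \textit{formal} solutions, that is, the assignments of values to
all derivatives of the unknowns that respect the system and its derivatives. The
twisted Taylor morphism of \cite[Section 3]{LST} turns these into solutions in
$K[[t_1,\dots,t_m]]$. We give $\Hom_K(M,K)$ the topology of pointwise
convergence.
\end{topic}

\begin{theorem}\label{density}
Let $(K,\Delta)$ be a tame differential field with $\Delta$ independent and with
dense constants. Then $\Hom_D(M,K)$ is dense in $\Hom_K(M,K)$ for every finitely
generated $D$-module $M$.
\end{theorem}

\begin{proof}
The assertion says that for every finite dimensional $K$-subspace $V$ of $M$, and
for one (equivalently every) basis $v_1,\dots,v_r$ of $V$, the tuples
$(\psi(v_1),\dots,\psi(v_r))$ with $\psi\in\Hom_D(M,K)$ are dense in $K^r$. We
use induction on $m$, the case $m=0$ being trivial.

\smallskip\noindent
\textit{Claim 1. If the assertion holds for a submodule $M_0$ and for $M/M_0$,
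then it holds for $M$.}

Choose the basis of $V$ so that $v_1,\dots,v_l$ is a basis of $V\cap M_0$, and
let $W_1,\dots,W_r$ be nonempty open subsets of $K$. Take a $D$-linear map
$M_0\to K$ sending $v_i$ into $W_i$ for $i\le l$. By \ref{injective} it extends
to some $\psi\in\Hom_D(M,K)$. The images of $v_{l+1},\dots,v_r$ in $M/M_0$ are
linearly independent. So there is $\chi\in\Hom_D(M,K)$ vanishing on $M_0$ with
$\chi(v_i)\in W_i-\psi(v_i)$ for $i>l$. Then $\psi+\chi$ sends each $v_i$ into
$W_i$.\hfill$\diamond$

\smallskip\noindent
By Claim 1 it remains to treat cyclic modules.

\smallskip\noindent
\textit{Claim 2. The assertion holds for $M=D$.}

Let $x=(x_1,\dots,x_m)$ be as in \ref{injective}(i), fix $d\in\N$, and consider
$u=\sum_\alpha c_\alpha(x-b)^\alpha/\alpha!$, where $\alpha$ runs over the
multi-indices of order at most $d$, $c_\alpha\in C$ and $b\in C^m$. First choose
the $c_\alpha$ close to prescribed elements of $K$, and then choose $b$ close to
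$x$. This makes each $\delta^\alpha u$ as close to $c_\alpha$ as we
wish.\hfill$\diamond$

\smallskip\noindent
\textit{Claim 3. The assertion holds for $M=D/I$ with $I\ne0$.}

Change $\Delta$ as in \ref{normalisation}. Let $S=\Hom_{D'}(M,K)$ and let
$\rho:S\to K^r$ be evaluation at $v_1,\dots,v_r$. The constants $k$ of
$\delta_2,\dots,\delta_m$ contain $C$, so they are dense, and by induction
$\rho(S)$ is dense in $K^r$. Given $s\in S$ and a neighbourhood $W_0$ of $0$ in
$K^r$, it therefore suffices to find $y\in\ker\nabla$ with $\rho(y-s)\in W_0$.

Choose a definable neighbourhood $W$ of $0$ with $\mu^{-1}(W-W)\subseteq W_0$
whenever $|\mu|\ge1$; a small ball will do. Choose $\mu_0,\mu_1,\ldots\in C$ with
$|\mu_i-\mu_j|\ge1$ for $i\ne j$. For an ordering take $\mu_j=j$, and for a
valuation take the powers of a constant of absolute value $>1$. Let $z_j=\mu_js$
and let $\varphi(f,a,z)$, with $a$ ranging over $k$, be the formula
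\[
\exists u\in S\,\bigl(\nabla u=af\ \wedge\ \rho(u-z)\in W\bigr).
\]

We verify $(*)$ for a given $N$. By \ref{injective}(i) there is $x_1\in k$ with
$\delta_1x_1=1$. For $c\in C^\times$ and $b\in C$, to be chosen below, put
$\eps=c(x_1-b)$. Then $\nabla_c=c^{-1}\nabla$ is a connection on $S$ over
$(k,c^{-1}\delta_1)$, and $c^{-1}\delta_1\eps=1$. For each $\eta$ choose
$P_\eta\in C[T]$, independently of $b$ and $c$, with
\[
(-1)^nn!\,P_\eta^{(N-1-n)}(0)=\mu_{\eta(n)}\qquad(n<N),
\]
and let $w_\eta=P_\eta(\eps)s$. By the Leibniz rule,
\[
\nabla_c^{\,i}w_\eta=\sum_{l=0}^i\binom il P_\eta^{(i-l)}(\eps)\,c^{-l}\,
\nabla^ls.
\]
Form $u_{\eta,n}=u_{n,N}(w_\eta)$ as in \ref{parts}, with respect to $\nabla_c$.
Since $\rho$ is $k$-linear, we get $\rho(u_{\eta,n})=G_{\eta,n}(\eps,c^{-1})$ for
a polynomial map $G_{\eta,n}:K^2\to K^r$ that does not depend on $b$ or $c$ and
satisfies
\[
G_{\eta,n}(0,0)=(-1)^nn!\,P_\eta^{(N-1-n)}(0)\,\rho(s)=\rho(z_{\eta(n)}).
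\]
As $C$ is dense, we can make $(\eps,c^{-1})$ arbitrarily close to $(0,0)$ by
choosing first $c$ and then $b$. There are only finitely many pairs $(\eta,n)$,
so we can arrange that $\rho(u_{\eta,n}-z_{\eta(n)})\in W$ for all of them. By
\eqref{telescope}, $\nabla u_{\eta,n}=\eps^nf$ with $f=c\nabla_c^Nw_\eta$. This
proves $(*)$.

By \ref{moment}, the difference of two witnesses is an element
$y_0\in\ker\nabla$ with $\rho(y_0-\mu s)\in W-W$, where $\mu=\mu_i-\mu_j$ for
some $i\ne j$. Since $\mu$ is a constant, $y=\mu^{-1}y_0$ is as required.
\end{proof}

\noindent
Statements (i) and (ii) of the next corollary are proved in \cite[Section 5]{LST}
for differentially large fields.

\begin{corollary}\label{PV}
Let $(K,\Delta)$ be a tame differential field with $\Delta$ independent and with
dense constants.
\begin{enumerate}[\rm(i)]
\item Let $\Sigma$ be a finite set of differential polynomials of degree at most
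$1$ over $K$, and let $Q$ be any differential polynomial over $K$. If the system
$\Sigma=0$, $Q\ne0$ has a solution in a differential field extension of $K$, then
it has one in $K$.
\item $K$ is Picard-Vessiot closed: if $A_1,\dots,A_m\in\Mat_r(K)$ satisfy
$\delta_iA_j-\delta_jA_i=[A_i,A_j]$, then there is $Z\in\GL_r(K)$ with
$\delta_iZ=A_iZ$ for all $i$.
\item $K^\alg=K\cdot C^\alg$, and restriction is an isomorphism
$\Gal(K^\alg/K)\to\Gal(C^\alg/C)$. In particular, if $C$ is algebraically closed
or real closed, then so is $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By \ref{linear}, $\Sigma=0$ has a solution in $K$. Translating by it, we may
assume that $\Sigma$ is homogeneous. Let $M$ be the $D$-module that it presents.
The derivatives of the unknowns that occur in $Q$ span a finite dimensional
subspace of $M$; let $v_1,\dots,v_r$ be a basis. Modulo the differential ideal
generated by $\Sigma$ we have $Q=Q_0(v_1,\dots,v_r)$ for an ordinary polynomial
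$Q_0$ over $K$, and $Q_0\ne0$ because the system is consistent. The set where
$Q_0$ does not vanish is open and nonempty in $K^r$, so \ref{density} applies.

\smallskip\noindent
(ii) Let $Z$ be a matrix of indeterminates. The equations $\delta_iZ=A_iZ$ define
commuting derivations on $K(Z)$, so (i) applies with $Q=\det$.

\smallskip\noindent
(iii) Let $K'/K$ be finite of degree $r$. In terms of a $K$-basis, the
derivations act on $K'=K^r$ as $\delta_i-A_i$ for certain matrices $A_i$. These
satisfy the hypothesis of (ii), because the derivations commute. The columns of
$Z$ then form a $K$-basis of $K'$ consisting of constants, and these are
algebraic over $C$ by \ref{finite}. Hence $K^\alg=K\cdot C^\alg$ and restriction
is injective. It is surjective because $C$ is algebraically closed in $K$.
\end{proof}

\section{Examples and limits}

\noindent
We close with some familiar fields to which the results apply, and with examples
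showing that their hypotheses are needed.

\begin{examples}
\begin{enumerate}[(i),itemsep=1ex]
\item Let $H$ be a Hardy field that properly contains $\R$ and is tame as an
ordered differential field. The convex hull of the constants is definable. So $H$
is henselian by \ref{hensel}, and every nonzero linear differential operator over
$H$ is surjective by \ref{linear}. By \ref{exp} and the uniqueness of solutions,
$H$ contains $\exp\eps$ and $\sin\eps$ for every germ $\eps\in H$ that tends to
$0$.
\item For $m\ge1$, the power series field $K((t_1,\dots,t_m))$ with its natural
derivations is never tame. Indeed, let $v$ be the $t_1$-adic valuation. Then
$v(\delta_1u)=v(u)-1$ if $v(u)\ne0$, and $v(\delta_1u)\ge0$ if $v(u)=0$. So
$t_1^{-1}$ is not in the image of $\delta_1$, contrary to \ref{surjective}. Thus
no finite stage of the iterated power series construction of
\cite[Section 5]{LST} is tame, although the algebraic closure of the union is
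differentially closed.
\end{enumerate}
\end{examples}

\begin{counterexamples}\label{limits}
\begin{enumerate}[(i),itemsep=1ex]
\item Independence of $\Delta$ is necessary in \ref{linear}. If
$\sum_ia_i\delta_i$ vanishes on $K$ and the $a_i$ are not all zero, then the
equation $\sum_ia_i\delta_iu=1$ has no solution in $K$, although it satisfies
condition (iii) there.
\item Corollary \ref{linear} does not extend to nonlinear equations. Hrushovski
and Itai \cite{HI} constructed superstable ordinary differential fields with
nonzero derivation that omit the solutions of a consistent first order equation.
These fields are algebraically closed \cite{CS} and not differentially closed.
By \cite[Section 5]{LST} they are therefore not differentially large.
\item Density of the constants is necessary in \ref{density} and \ref{PV}. The
ordered differential field of transseries is NIP, and the equation $y''+y=0$ has
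no nonzero solution in it \cite{ADH}.
\end{enumerate}
\end{counterexamples}

\end{document}
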